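\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ed}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The characteristic polynomial by dominated convergence]
{The characteristic polynomial of the Elliptic Ginibre Ensemble by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fran\c{c}ois and Garc\'ia-Zelada proved that, outside the limiting ellipse, the normalised
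characteristic polynomial of the complex Elliptic Ginibre Ensemble converges in law to the
exponential of a Gaussian analytic function. We give a short proof of this theorem, which covers
the whole family at once, from the Ginibre Ensemble to the Gaussian Unitary Ensemble.
We first write each joint moment of the normalised polynomial as the expectation of a power of a
regularised determinant of fixed size. We then pass to the limit by dominated convergence.
This one computation gives both tightness and the limiting law. It requires no eigenvalue density,
no asymptotics of Hermite polynomials and no enumeration of graphs.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The model and earlier work}

A complex random array is called Gaussian if its real and imaginary parts form a real Gaussian
vector, possibly degenerate. The Gaussian Unitary Ensemble (GUE) is the law on Hermitian matrices
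with density proportional to $\ed^{-\Tr(M^2)/2}$. Its entries are centered and satisfy
$\E[M_{jk}M_{j'k'}]=\delta_{jk'}\delta_{kj'}$. Given $t\in[0,1]$ and two independent GUE matrices
$M,M'$ of size $n$, the Elliptic Ginibre Ensemble (EGE) is the law of
\begin{equation}\label{eq:model}
A_{n,t}=\sqrt{\frac{1+t}{2}}\,M+\ii\sqrt{\frac{1-t}{2}}\,M'.
\end{equation}
The endpoints $t=0$ and $t=1$ are the Ginibre Ensemble and the GUE. By Girko's elliptic law
\cite{Girko}, the eigenvalues of $A_{n,t}/\sqrt n$ asymptotically fill the ellipse with semi-axes
$1+t$ and $1-t$. The map $z\mapsto z^{-1}+tz$ sends the punctured unit disk onto the exterior of
this ellipse, and we study the characteristic polynomial in this coordinate.

For matrices with i.i.d.\ entries, which include the case $t=0$, the limit of the characteristic
polynomial outside the spectrum was found by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}.
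The extension to the EGE is due to Fran\c{c}ois and Garc\'ia-Zelada \cite{FG}, whose proof has two
separate parts. For tightness, they express the second moment through Hermite polynomials
\cite{AV} and apply the saddle point asymptotics of \cite{ADM}. To identify the limit, they
enumerate closed paths in order to obtain, in turn, the mean, the Gaussianity and the covariance of
the traces of Chebyshev polynomials.

More is known in the Hermitian case. The Chebyshev central limit theorem goes back to Johansson
\cite{Johansson}, and Lambert and Paquette \cite{LP} approximate the characteristic polynomial of
Gaussian $\beta$-ensembles using transfer matrices. Recently, Koehler and Leung \cite{KL} obtained a
functional limit for the $\alpha$-determinants of Wigner matrices with four moments, by a polymer
expansion resummed over matchings. Their setting includes $t=1$, but not $t<1$.

Our starting point is a duality that exchanges the size of the matrix with the number of
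determinants. For the GUE it is due to Br\'ezin and Hikami \cite{BH}, see
\cite[Proposition 2.1]{Forrester}. Versions for elliptic ensembles are known from Grassmann
integration, see \cite{APS,CFW} and \cite[Section 5]{Forrester}. We claim no novelty for the
duality, and we prove the version that we need from scratch. Our contribution is to observe that
the normalisation of \cite{FG} turns the dual integrand into a power of a regularised determinant,
and that Carleman's classical inequality then supplies an integrable majorant for all points of the
unit disk. To our knowledge, this argument has not been used for the theorem below.

\subsection{Main result}

Let $\mathcal H(\D)$ be the space of holomorphic functions on the unit disk $\D$, with the topology
of locally uniform convergence. The normalised characteristic polynomial is the random element of
$\mathcal H(\D)$ given by
\[
f_{n,t}(z)=\ed^{-ntz^2/2}\det\Big(1+tz^2-\frac{z}{\sqrt n}A_{n,t}\Big).
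\]
Take independent centered complex Gaussian variables $(X_k)_{k\ge1}$ with $\E[X_k^2]=t^k$ and
$\E[|X_k|^2]=1$, and put
\[
F_t(z)=\sum_{k\ge1}X_k\frac{z^k}{\sqrt k}.
\]
Since $\E\sum_k|X_k|r^k<\infty$ for all $r<1$, this series almost surely defines an element of
$\mathcal H(\D)$.

\begin{theorem}[Convergence in law, {\cite[Theorem 1.1]{FG}}]\label{th:main}
For every $t\in[0,1]$, the sequence $(f_{n,t})_{n\ge1}$ converges in law in $\mathcal H(\D)$ to
$\exp(-F_t)$.
\end{theorem}

We deduce it from a statement about moments. For $w\in\C$ write $w^+=w$ and $w^-=\overline w$. For
$h\in\mathcal H(\D)$ write $h^+=h$ and $h^-(z)=\overline{h(\overline z)}$, so that $h^-$ is the
holomorphic function whose coefficients are the conjugates of those of $h$. Given signs
$\eps_1,\dots,\eps_m\in\{+,-\}$, set
\[
c_{ab}=t\quad\text{if }\eps_a=\eps_b,\qquad c_{ab}=1\quad\text{if }\eps_a\ne\eps_b.
\]

\begin{theorem}[Joint moments]\label{th:moments}
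Let $t\in[0,1]$, $\eps_1,\dots,\eps_m\in\{+,-\}$ and $|z_1|,\dots,|z_m|\le r<1$. Then
\begin{equation}\label{eq:bound}
\bigg|\E\prod_{a=1}^m f_{n,t}^{\eps_a}(z_a)\bigg|\le(1-r^2)^{-m^2/2}\qquad\text{for all }n\ge1,
\end{equation}
and, with principal square roots,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\E\prod_{a=1}^m f_{n,t}^{\eps_a}(z_a)
=\prod_{a,b=1}^m(1-c_{ab}z_az_b)^{-1/2}
=\E\prod_{a=1}^m\ed^{-F_t^{\eps_a}(z_a)}.
\end{equation}
\end{theorem}

The mechanism is as follows. There is an $m\times m$ Gaussian matrix $W$, whose law does not depend
on $n$, such that the moment in \eqref{eq:bound} equals
\[
\E\Big[\det\big(1+W/\sqrt n\big)^n\,\ed^{-\sqrt n\Tr W}\Big].
\]
The integrand tends to $\ed^{-\Tr(W^2)/2}$ and is bounded by $\ed^{\Tr(W^*W)/2}$, which is
integrable because the $z_a$ lie in $\D$.

Section \ref{sec:main} derives Theorem \ref{th:main} from Theorem \ref{th:moments}, and Section
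\ref{sec:moments} proves Theorem \ref{th:moments}. Apart from elementary calculus, we use only the
theorems of Montel and Prokhorov and the method of moments for a Gaussian limit.

\subsection{Comments and open questions}

\subsubsection{Traces and the average polynomial}
The variables $k\ell_k^{(n)}$ of Section \ref{sec:coefficients} are the recentered traces of
Chebyshev polynomials studied in \cite{FG}. Their central limit theorem is therefore a by-product
of the proof. The case $m=1$ of \eqref{eq:limit} gives
$\E[f_{n,t}(z)]\to(1-tz^2)^{-1/2}$, which is also in \cite{FG}.

\subsubsection{Varying parameter}
The majorant in \eqref{eq:majorant} depends neither on $n$ nor on $t$. The same proof thus shows
that $f_{n,t_n}$ converges in law to $\exp(-F_t)$ whenever $t_n\to t$ in $[0,1]$. This includes
the weakly non-Hermitian regime $t_n\to1$, at any speed.

\subsubsection{Universality}
The duality relies on the entries being Gaussian, whereas the path counting of \cite{FG} also
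applies to other entries. We do not address the universality conjecture of \cite{BCG,FG}. It would
be interesting to know whether an approximate duality could be used for it.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We fix $t\in[0,1]$ and drop it from the notation. Write
$f_n(z)=\sum_{k\ge0}\xi_k^{(n)}z^k$ and $\ed^{-F(z)}=\sum_{k\ge0}\xi_kz^k$, and note that
$\xi_0^{(n)}=\xi_0=1$. As in \cite{Shirai,BCG,FG}, we reduce the theorem to tightness and
convergence of the coefficients. Here both follow from Theorem \ref{th:moments}.

\begin{proposition}[Tightness]\label{prop:tight}
The laws of the $f_n$ form a tight family on $\mathcal H(\D)$.
\end{proposition}

\begin{proposition}[Convergence of the coefficients]\label{prop:coef}
For each $K\ge1$, the vector $(\xi_1^{(n)},\dots,\xi_K^{(n)})$ converges in law to
$(\xi_1,\dots,\xi_K)$.
\end{proposition}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:main}]
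By Proposition \ref{prop:tight} and Prokhorov's theorem, it suffices to identify the subsequential
limits in law. Taylor coefficients are continuous on $\mathcal H(\D)$. Hence, by Proposition
\ref{prop:coef}, the Taylor polynomials of such a limit have the same laws as those of $\ed^{-F}$.
Every element of $\mathcal H(\D)$ is the limit of its Taylor polynomials, so the subsequential
limit has the law of $\ed^{-F}$.
\end{proof}

\subsection{Tightness: Proof of Proposition \ref{prop:tight}}

With signs $(+,-)$ and points $(z,\overline z)$, the bound \eqref{eq:bound} reads
$\E|f_n(z)|^2\le(1-|z|^2)^{-2}$. For $r<\rho<1$, Cauchy's formula then gives
\[
\E\max_{|z|\le r}|f_n(z)|
\le\frac{\rho}{\rho-r}\int_0^{2\pi}\E|f_n(\rho\ed^{\ii\theta})|\frac{\dd\theta}{2\pi}
\le\frac{\rho}{(\rho-r)(1-\rho^2)}.
\]
Let $C_j$ be such a bound for $r=1-2^{-j}$, and let $\eta>0$. By Markov's inequality, with
probability at least $1-\eta$ we have $\max_{|z|\le1-2^{-j}}|f_n(z)|\le2^jC_j/\eta$ for all
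$j\ge1$. By Montel's theorem, these inequalities define a compact subset of $\mathcal H(\D)$.
\qed

\subsection{Convergence of the coefficients: Proof of Proposition \ref{prop:coef}}
\label{sec:coefficients}

For any indices $k_1,\dots,k_m$ and any signs, Cauchy's formula gives
\[
\E\prod_{a=1}^m\big(\xi_{k_a}^{(n)}\big)^{\eps_a}
=\oint_{|z_1|=1/2}\!\!\cdots\oint_{|z_m|=1/2}
\E\bigg[\prod_{a=1}^mf_n^{\eps_a}(z_a)\bigg]\prod_{a=1}^m\frac{\dd z_a}{2\pi\ii\,z_a^{k_a+1}},
\]
and likewise for $\ed^{-F}$. Fubini's theorem applies because $\E|f_n(z)|^m$ and
$\E|\ed^{-F(z)}|^m$ are bounded on the circle: $f_n(z)$ is a polynomial in Gaussian variables, and
$\operatorname{Re}F(z)$ is a centered Gaussian variable of bounded variance. By \eqref{eq:bound},
\eqref{eq:limit} and dominated convergence, all joint moments of the $\xi_k^{(n)}$ and their
conjugates converge to those of the $\xi_k$.

The $\xi_k$ need not be determined by their moments, so we pass to logarithms. The identity of
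formal power series
\[
1+\sum_{k\ge1}\xi_k^{(n)}z^k=\exp\Big(-\sum_{k\ge1}\ell_k^{(n)}z^k\Big)
\]
defines $(\ell_1^{(n)},\dots,\ell_K^{(n)})$ as the image of $(\xi_1^{(n)},\dots,\xi_K^{(n)})$ under
a polynomial map $\Lambda$. This map does not depend on $n$, it has a polynomial inverse, and it
sends $(\xi_1,\dots,\xi_K)$ to $(X_k/\sqrt k)_{k\le K}$. Therefore all joint moments of the real and
imaginary parts of $(\ell_k^{(n)})_{k\le K}$ converge to those of $(X_k/\sqrt k)_{k\le K}$.
Convergence of all moments to those of a Gaussian vector implies convergence in law, by the method
of moments and the Cram\'er--Wold device \cite[Sections 29 and 30]{Billingsley}. Applying the
continuous map $\Lambda^{-1}$ ends the proof.
\qed

\section{Proof of Theorem \ref{th:moments}}\label{sec:moments}

Let $(g_{ab})_{1\le a,b\le m}$ be independent standard real Gaussian variables. Define a GUE matrix
$H$ of size $m$ by $H_{aa}=g_{aa}$ and $H_{ab}=\overline{H_{ba}}=(g_{ab}+\ii g_{ba})/\sqrt2$ for
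$a<b$, and set
\[
Q_{ab}=\sqrt{c_{ab}}\,H_{ab},\qquad Z=\diag(z_1,\dots,z_m),\qquad W=\ii ZQ.
\]
The proof rests on the following identity, which is established in Section \ref{sec:exact}.

\begin{proposition}[Exact formula]\label{prop:exact}
For every $n\ge1$,
\[
\E\prod_{a=1}^mf_n^{\eps_a}(z_a)=\E[\Phi_n],\qquad\text{where}\quad
\Phi_n=\det\big(1+W/\sqrt n\big)^n\,\ed^{-\sqrt n\Tr W}.
\]
\end{proposition}

We also use the following fact. If $S$ is a centered complex Gaussian variable, then $S$ is a
complex linear combination of independent standard real Gaussian variables, and so
\begin{equation}\label{eq:laplace}
\E[\ed^{\lambda S}]=\ed^{\lambda^2\E[S^2]/2}\qquad\text{for all }\lambda\in\C.
\end{equation}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:moments}]
For a square matrix $B$, the eigenvalues of $(1+B)^*(1+B)$ are nonnegative. Applying
$x\le\ed^{x-1}$ to each of them gives
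\[
|\det(1+B)|^2\le\exp\Tr(B+B^*+B^*B),\qquad\text{that is,}\qquad
\big|\det(1+B)\,\ed^{-\Tr B}\big|\le\ed^{\Tr(B^*B)/2}.
\]
This is Carleman's inequality for the regularised determinant, see \cite[Chapter 9]{Simon}. Take
$B=W/\sqrt n$ and raise it to the power $n$. Since $|W_{ab}|\le r|H_{ab}|$, we get
\begin{equation}\label{eq:majorant}
|\Phi_n|\le\ed^{\Tr(W^*W)/2}\le\exp\Big(\frac{r^2}{2}\sum_{a,b}g_{ab}^2\Big).
\end{equation}
Recall that $\E[\ed^{sg_{11}^2/2}]=(1-s)^{-1/2}$ for complex $s$ with $|s|<1$. The right-hand side
of \eqref{eq:majorant} thus has expectation $(1-r^2)^{-m^2/2}$, which proves \eqref{eq:bound}.

Next, apply $(1+w/\sqrt n)^n\ed^{-\sqrt nw}\to\ed^{-w^2/2}$ to each eigenvalue $w$ of $W$. We find
\[
\Phi_n\xrightarrow[n\to\infty]{}\ed^{-\Tr(W^2)/2}
=\exp\Big(\frac12\sum_{a,b}c_{ab}z_az_b|H_{ab}|^2\Big)
=\prod_{a,b}\ed^{c_{ab}z_az_bg_{ab}^2/2}.
\]
Dominated convergence and the independence of the $g_{ab}$ give the first equality in
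\eqref{eq:limit}.

Finally, $\E[X_k^{\eps_a}X_k^{\eps_b}]=c_{ab}^k$. The centered Gaussian variable
$S=\sum_aF^{\eps_a}(z_a)$ therefore satisfies
\[
\E[S^2]=\sum_{a,b}\sum_{k\ge1}\frac{(c_{ab}z_az_b)^k}{k}=-\sum_{a,b}\log(1-c_{ab}z_az_b),
\]
and the second equality in \eqref{eq:limit} is \eqref{eq:laplace} with $\lambda=-1$.
\end{proof}

\subsection{Duality and shift: Proof of Proposition \ref{prop:exact}}\label{sec:exact}

The duality comes from the antisymmetry of the determinant, through the next lemma. Its proof
replaces Grassmann integration by a heat operator. For earlier uses of heat operators on averages
of determinants, see \cite{Grela,HH}.

\begin{lemma}[Exchange of covariances]\label{lem:exchange}
Let $G$ and $\widetilde G$ be centered complex Gaussian square matrices with the same index set,
such that
\begin{equation}\label{eq:exchange}
\E[G_{xy}G_{x'y'}]=-\E[\widetilde G_{xy'}\widetilde G_{x'y}]\qquad\text{for all }x,y,x',y'.
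\end{equation}
Then $\E\det(D+G)=\E\det(D+\widetilde G)$ for every deterministic matrix $D$.
\end{lemma}

\begin{proof}
Let $\partial_{xy}$ be the derivative with respect to the entry $(x,y)$, acting on polynomials in
the entries of a matrix. Put
\[
L=\frac12\sum_{x,y,x',y'}\E[G_{xy}G_{x'y'}]\,\partial_{xy}\partial_{x'y'},
\]
and define $\widetilde L$ in the same way from $\widetilde G$. Formula \eqref{eq:laplace} for
$S=\sum G_{xy}s_{xy}$ is an identity of power series in the variables $s_{xy}$, so we may replace
these variables by the commuting operators $\partial_{xy}$. Together with Taylor's formula, this
gives
\[
\E\det(D+G)=\E\big[(\ed^{\sum G_{xy}\partial_{xy}}\det)(D)\big]=(\ed^{L}\det)(D),
\]
and likewise for $\widetilde G$. All these series terminate, as $\det$ is a polynomial.

If $x\ne x'$, then $\partial_{xy}\partial_{x'y'}\det$ is the determinant in which rows $x$ and $x'$
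are replaced by the basis vectors $e_y$ and $e_{y'}$. If $x=x'$, it is zero. In both cases
\[
\partial_{xy}\partial_{x'y'}\det=-\partial_{xy'}\partial_{x'y}\det.
\]
With \eqref{eq:exchange}, this shows that $(L-\widetilde L)\det=0$. Since $L$ and $\widetilde L$
commute, we conclude that
$\ed^{L}\det=\ed^{\widetilde L}\ed^{L-\widetilde L}\det=\ed^{\widetilde L}\det$.
\end{proof}

Write $A^{+}=A_{n,t}$ and $A^{-}=A_{n,t}^*$, so that
$f_n^{\eps}(z)=\ed^{-ntz^2/2}\det(1+tz^2-zA^{\eps}/\sqrt n)$ for both signs. From
\eqref{eq:model} and the definition of $Q$,
\begin{equation}\label{eq:cov}
\E[A^{\eps_a}_{jk}A^{\eps_b}_{j'k'}]=c_{ab}\,\delta_{jk'}\delta_{kj'},\qquad
\E[Q_{ab}Q_{a'b'}]=c_{ab}\,\delta_{ab'}\delta_{ba'}.
\end{equation}

\begin{lemma}[Duality]\label{lem:duality}
For every complex diagonal matrix $U=\diag(u_1,\dots,u_m)$,
\[
\E\prod_{a=1}^m\det(u_a-A^{\eps_a})=\E\big[\det(U+\ii Q)^n\big].
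\]
\end{lemma}

\begin{proof}
Use the index set $\{1,\dots,m\}\times\{1,\dots,n\}$. For $x=(a,j)$ and $y=(b,k)$, let
\[
D_{xy}=u_a\delta_{ab}\delta_{jk},\qquad G_{xy}=-\delta_{ab}A^{\eps_a}_{jk},\qquad
\widetilde G_{xy}=\ii Q_{ab}\delta_{jk}.
\]
Then $D+G$ is block diagonal with blocks $u_a-A^{\eps_a}$, while
$D+\widetilde G=(U+\ii Q)\otimes I_n$. For $x'=(a',j')$ and $y'=(b',k')$, both sides of
\eqref{eq:exchange} equal $c_{aa'}\delta_{ab}\delta_{a'b'}\delta_{jk'}\delta_{kj'}$ by
\eqref{eq:cov}. Lemma \ref{lem:exchange} gives the claim.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop:exact}]
By continuity we may assume that no $z_a$ is zero. Apply Lemma \ref{lem:duality} with
$u_a=\sqrt n\,(z_a^{-1}+tz_a)$ and multiply both sides by $\prod_a(z_a/\sqrt n)^n\ed^{-ntz_a^2/2}$.
This yields
\begin{equation}\label{eq:before}
\E\prod_{a=1}^mf_n^{\eps_a}(z_a)
=\ed^{-nt\Tr(Z^2)/2}\,\E\big[\det\big(1+tZ^2+W/\sqrt n\big)^n\big].
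\end{equation}
If $q$ is a centered real Gaussian variable of variance $t$ and $P$ is a polynomial, then
\begin{equation}\label{eq:shift}
\E[P(q)\,\ed^{sq}]=\ed^{ts^2/2}\,\E[P(q+ts)]\qquad\text{for all }s\in\C.
\end{equation}
Indeed, this is trivial for $t=0$. For $t>0$ and real $s$ it follows by completing the square, and
both sides are entire in $s$.

Each $Q_{aa}$ is such a variable, and it is independent of the other entries of $Q$. In
$\E[\Phi_n]$, apply \eqref{eq:shift} for $a=1,\dots,m$ in turn, with $q=Q_{aa}$ and
$s=-\ii\sqrt n\,z_a$. The factor $\ed^{sq}=\ed^{-\sqrt nW_{aa}}$ is replaced by $\ed^{-ntz_a^2/2}$,
and the entry $W_{aa}/\sqrt n=\ii z_aq/\sqrt n$ is increased by $\ii z_ats/\sqrt n=tz_a^2$. Hence
$\E[\Phi_n]$ equals the right-hand side of \eqref{eq:before}.
\end{proof}

\begin{thebibliography}{BCGZ22}

\bibitem[ADM23]{ADM}
G.~Akemann, M.~Duits and L.~D.~Molag,
\emph{The elliptic Ginibre ensemble: a unifying approach to local and global statistics for higher
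dimensions}, J. Math. Phys. 64 (2023), 023503.

\bibitem[APS09]{APS}
G.~Akemann, M.~J.~Phillips and H.-J.~Sommers,
\emph{Characteristic polynomials in real Ginibre ensembles}, J. Phys. A 42 (2009), 012001.

\bibitem[AV03]{AV}
G.~Akemann and G.~Vernizzi,
\emph{Characteristic polynomials of complex random matrix models}, Nuclear Phys. B 660 (2003),
532--556.

\bibitem[Bil95]{Billingsley}
P.~Billingsley, \emph{Probability and Measure}, third edition, Wiley, 1995.

\bibitem[BCGZ22]{BCG}
C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada,
\emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial},
Probab. Theory Related Fields 182 (2022), 1163--1181.

\bibitem[BH01]{BH}
E.~Br\'ezin and S.~Hikami,
\emph{Characteristic polynomials of real symmetric random matrices}, Comm. Math. Phys. 223 (2001),
363--382.

\bibitem[CFW24]{CFW}
M.~J.~Crumpton, Y.~V.~Fyodorov and T.~R.~W\"urfel,
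\emph{Mean eigenvector self-overlap in the real and complex elliptic Ginibre ensembles at strong
and weak non-Hermiticity}, arXiv:2402.09296.

\bibitem[For25]{Forrester}
P.~J.~Forrester, \emph{Dualities in random matrix theory}, arXiv:2501.07144.

\bibitem[FGZ23]{FG}
Q.~Fran\c{c}ois and D.~Garc\'ia-Zelada,
\emph{Asymptotic analysis of the characteristic polynomial for the Elliptic Ginibre Ensemble},
arXiv:2306.16720.

\bibitem[Gir86]{Girko}
V.~L.~Girko, \emph{Elliptic law}, Theory Probab. Appl. 30 (1986), 677--690.

\bibitem[Gre16]{Grela}
J.~Grela, \emph{Diffusion method in random matrix theory}, J. Phys. A 49 (2016), 015201.

\bibitem[HH22]{HH}
B.~C.~Hall and C.-W.~Ho, \emph{The heat flow conjecture for polynomials and random matrices},
arXiv:2202.09660.

\bibitem[Joh98]{Johansson}
K.~Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices},
Duke Math. J. 91 (1998), 151--204.

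\bibitem[KL26]{KL}
F.~Koehler and P.~K.~Leung, \emph{Wigner matrices and the $\alpha$-determinant}, arXiv:2611.30883.

\bibitem[LP20]{LP}
G.~Lambert and E.~Paquette,
\emph{Strong approximation of Gaussian beta-ensemble characteristic polynomials: the hyperbolic
regime}, arXiv:2001.09042.

\bibitem[Shi12]{Shirai}
T.~Shirai, \emph{Limit theorems for random analytic functions and their zeros},
RIMS K\^oky\^uroku Bessatsu B34 (2012), 335--359.

\bibitem[Sim05]{Simon}
B.~Simon, \emph{Trace Ideals and Their Applications}, second edition, American Mathematical
Society, 2005.

\end{thebibliography}

\end{document}
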